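\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\hc}{h_{\mathrm c}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccosh}{arccosh}
\def\smallsection#1{\smallskip\noindent\textbf{#1}.}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\title[Mean-field spectral gaps via descending paths]
{Spectral gap in the mean-field $\mathcal O(n)$-model via descending paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

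\begin{document}

\begin{abstract}
We give a short proof of the theorems of Becker and Menegaki on the spectral gap
of the Ginzburg--Landau dynamics of the mean-field $\mathcal O(n)$-model with $N$
spins, at and below the critical temperature and in any magnetic field. After one
renormalization step, all lower bounds follow from one elementary estimate along
explicit paths, and no semiclassical analysis is needed. In every regime the gap
is determined up to a constant factor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The $\mathcal O(n)$-model}
Consider $N$ spins $\sigma(1),\dots,\sigma(N)\in\Sp^{n-1}$ with mean
$\bar\sigma=\frac1N\sum_x\sigma(x)$. At inverse temperature $\beta$ and in a
magnetic field $h\in\RR^n$, their energy and Gibbs measure are
\[
H(\sigma)=\tfrac N2\big(1-|\bar\sigma|^2\big)-\tfrac N\beta\langle h,\bar\sigma\rangle,
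\qquad d\rho\propto e^{-\beta H}\,dS^{\otimes N},
\]
where $dS$ is the uniform probability measure on $\Sp^{n-1}$. We are interested in
the spectral gap $\lambda_N$ of the associated Ginzburg--Landau dynamics, defined in
\eqref{eq:gap}, when $\beta\ge n$ and $N$ is large.

\subsection{State of the art and motivation}
Bauerschmidt and Bodineau \cite{BB19} proved that the gap stays open for $\beta<n$.
They write $\rho$ as a mixture of product measures, indexed by an $n$-dimensional
field with density proportional to $e^{-NV}$, and use that $V$ is uniformly convex.
Uniform convexity is lost for $\beta\ge n$. This range was treated by Becker and
Menegaki \cite{BM20}, who combine the same decomposition with one-dimensional
criteria for functional inequalities, Fourier analysis on the hypercube, and a
semiclassical study of several Schr\"odinger operators.

Other methods reach parts of the phase diagram. For the Glauber dynamics of the Ising
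model, see \cite{LLP10,DLP09} in zero field and \cite{BG16} for sharp asymptotics in
the double-well regime. The criteria of \cite{BBD25,Mo26}, which build on
\cite{CS24}, give uniform log-Sobolev inequalities for mean-field systems under a
Polyak--{\L}ojasiewicz condition. That condition excludes the saddle points which
occur here in a weak field. Morse potentials with saddles can be handled by the
Lyapunov functions of Menz and Schlichting \cite{MS14}, and Monmarch\'e \cite{Mo25}
obtains the critical rate $N^{-1/2}$ for a Curie--Weiss model with real spins.

We prove the four main theorems of \cite{BM20} by a single argument. For $\beta\ge1$
put $\hc=\sqrt{\beta(\beta-1)}-\arccosh\sqrt\beta$.

\begin{theo}[Supercritical Ising model]\label{th:1}
Let $n=1$ and $\beta>1$.
\begin{itemize}
\item If $|h|<\hc$, then $\lambda_N=\Theta(e^{-N\Delta})$, where
\[
\Delta=\int_{\gamma_1}^{\gamma_2}\beta\big(\varphi-\tanh(\beta\varphi+|h|)\big)\,d\varphi
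\]
and $\gamma_1<\gamma_2$ are the two smallest solutions of
$\gamma=\tanh(\beta\gamma+|h|)$.
\item If $|h|=\hc$, then $\lambda_N=\Theta(N^{-1/3})$.
\item If $|h|>\hc$, then $\lambda_N=\Theta(1)$.
\end{itemize}
\end{theo}

A function of the spins is \emph{radial} if it depends only on $|\bar\sigma|$. We
write $\lambda_N^{\rm rad}$ for the gap restricted to such functions.

\begin{theo}[Supercritical multi-component models]\label{th:2}
Let $\beta>n\ge2$.
\begin{itemize}
\item If $h=0$, then $\lambda_N=\Theta(N^{-1})$ and $\lambda_N^{\rm rad}=\Theta(1)$.
\item If $h\ne0$, then $\lambda_N=\Theta(1)$.
\end{itemize}
\end{theo}

\begin{theo}[Critical models, $h=0$]\label{th:3}
If $\beta=n\ge1$ and $h=0$, then $\lambda_N=\Theta(N^{-1/2})$. Each component of the
magnetization $M=N^{-1/2}\sum_x\sigma(x)$ has a Rayleigh quotient of this order.
\end{theo}

\begin{theo}[Critical models, $h\neq0$]\label{th:4}
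If $\beta=n\ge1$ and $h\ne0$, then $\lambda_N=\Theta(1)$.
\end{theo}

Theorem \ref{th:1} is somewhat more precise than its counterpart in \cite{BM20},
which gives $e^{-N\Delta(1+o(1))}$ in the first case and only the lower bound in the
second. We do not discuss the log-Sobolev inequalities that also appear there.

We keep the decomposition of \cite{BB19}. It reduces the problem to bounding the
variance of $g$, the conditional expectation of a test function given the field. To
do so we integrate $\nabla g$ along paths, in the tradition of \cite{HKS89,DS91}. For
an arbitrary function on $\RR^n$, $n\ge2$, the paths could not be allowed to merge,
since points have zero capacity. Our observation is that $e^{-NV}|\nabla g|^2$ is
dominated by a mixture of Gaussians of width $N^{-1/2}$. Paths may therefore merge,
and even end at one point, at no cost in $N$. It only remains to check how fast $V$
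drops along segments and circular arcs. A drop of order $s^k$ over length $s$ produces
the rate $N^{2/k-1}$, and the cases $k=2,3,4$ give the rates $1$, $N^{-1/3}$,
$N^{-1/2}$ above. Saddle points need no separate treatment.

\subsection{Organization of the article}
\begin{itemize}
\item Section \ref{sec:model} defines the gap and lists the standard facts we use.
\item Section \ref{sec:ren} contains the renormalization step and the path estimate.
\item Section \ref{sec:ising} proves Theorem \ref{th:1}.
\item Section \ref{sec:multi} proves Theorem \ref{th:2}.
\item Section \ref{sec:crit} proves Theorems \ref{th:3} and \ref{th:4}.
\item The appendix supplies two lemmas from one-variable calculus.
\end{itemize}

\smallsection{Notation}
The letters $c,C$ denote positive constants that depend only on $n,\beta,h$ and may
change from line to line. We write $a_N=\Theta(b_N)$ if $cb_N\le a_N\le Cb_N$ for
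large $N$. The Lebesgue measure of $A\subset\RR$ is $|A|$.

\section{The mean-field $\mathcal O(n)$-model}\label{sec:model}

For $n\ge2$ let $\nabla^{(x)}$ be the spherical gradient in the variable $\sigma(x)$.
For $n=1$ let $\nabla^{(x)}f(\sigma)=f(\sigma)-f(\sigma^x)$, where $\sigma^x$ is
$\sigma$ with the spin at $x$ reversed. Set
\[
\Gamma(f)=\sum_{x=1}^N|\nabla^{(x)}f|^2,\qquad \cE(f)=\EE_\rho\Gamma(f).
\]
As in \cite{BM20}, the dynamics has Dirichlet form $\beta^{-1}\cE$, so its gap is
\begin{equation}\label{eq:gap}
\lambda_N=\inf_f\frac{\cE(f)}{\beta\Var_\rho(f)},
\end{equation}
the infimum being over non-constant Lipschitz functions. Restricting it to radial
functions defines $\lambda_N^{\rm rad}$.

We use the following textbook facts on Poincar\'e inequalities
$\Var(f)\le C_P\,\EE|\nabla f|^2$; see \cite[Ch.~4]{BGL14}. The measure $dS$ has
$C_P=1/(n-1)$ if $n\ge2$ and $C_P=1/4$ if $n=1$. A Gaussian on $\RR$ of variance $v$
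has $C_P=v$. Multiplying a measure by a density with values in $[a,b]$ multiplies
$C_P$ by at most $b/a$. A product of identical factors has the constant of one factor.

\section{Renormalized measure and the path estimate}\label{sec:ren}

We use the Hubbard--Stratonovich transform in its probabilistic form, as in
\cite{EN78}. Let $\phi$ be the centred Gaussian density on $\RR^n$ with covariance
$\frac\beta N\operatorname{id}$. Draw $\sigma$ from $\rho$, put $Y=h+\beta\bar\sigma$,
and then draw $\zeta\in\RR^n$ with density $\phi(\cdot-Y)$. We write $\PP,\EE$ for the
joint law. The terms in $|\bar\sigma|^2$ cancel, so $(\sigma,\zeta)$ has density
proportional to
\[
\exp\Big(-\tfrac N{2\beta}|z-h|^2+\sum_x\langle z,\sigma(x)\rangle\Big).
\]
Given $\zeta=z$, the spins thus have the product law
$\mu_z\propto\prod_xe^{\langle z,\sigma(x)\rangle}dS(\sigma(x))$. The density of
$\zeta$ is $p\propto e^{-NV}$, where
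\[
V(z)=\frac{|z-h|^2}{2\beta}-\Lambda(|z|),\qquad
\Lambda(r)=\log\int_{\Sp^{n-1}} e^{r\theta_1}\,dS(\theta).
\]
Up to an additive constant, this is the renormalized potential of \cite{BB19,BM20} in
the variable $z=\beta\varphi+h$.

\begin{defi}[Renormalized measure]
Let $B=\{|z|\le R_0\}$ with $R_0=|h|+\beta+\sqrt{2n\beta}$. We denote by $\nu$ the law
of $\zeta$ conditioned on $\zeta\in B$.
\end{defi}

Since $|\Lambda'|\le1$, all critical points of $V$ lie in $B$. Markov's inequality
for $|\zeta-Y|^2$ gives
\begin{equation}\label{eq:half}
\PP(\zeta\in B\mid\sigma)\ge\tfrac12\quad\text{for every }\sigma.
\end{equation}
In particular, the density of $\nu$ lies between $p$ and $2p$ on $B$.

From now on $f$ is a Lipschitz function of the spins and $g(z)=\EE_{\mu_z}f$. The
next lemma is the computation of \cite{BB19}, except that we truncate to $B$ and keep
the gradient bound pointwise in $z$.

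\begin{lemm}\label{lem:ren}
For all $z\in B$,
\begin{align}
\Var_\rho(f)&\le C\cE(f)+2\Var_\nu(g),\label{eq:split}\\
|\nabla g(z)|^2&\le N\Var_{\mu_z}(f),\label{eq:cov}\\
p(z)|\nabla g(z)|^2&\le CN\,\EE_\rho\big[\Gamma(f)\,\phi(z-Y)\big].\label{eq:key}
\end{align}
\end{lemm}

\begin{proof}
For $z\in B$, each factor of $\mu_z$ has density in $[e^{-2R_0},e^{2R_0}]$ with
respect to $dS$. Hence $\Var_{\mu_z}(f)\le C\,\EE_{\mu_z}\Gamma(f)$, and Bayes' formula
turns this into
\begin{equation}\label{eq:bayes}
p(z)\Var_{\mu_z}(f)\le C\,\EE_\rho\big[\Gamma(f)\,\phi(z-Y)\big].
\end{equation}
With $a=\EE_\nu g$, we get from \eqref{eq:half} that
\[
\Var_\rho(f)\le2\,\EE\big[(f-a)^2\mathbf 1_{\zeta\in B}\big]
=2\int_B\big(\Var_{\mu_z}(f)+(g(z)-a)^2\big)p(z)\,dz .
\]
Together with \eqref{eq:bayes} this proves \eqref{eq:split}. For a unit vector $e$,
\[
\langle e,\nabla g(z)\rangle=\Cov_{\mu_z}\Big(f,\sum_x\langle e,\sigma(x)\rangle\Big),
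\]
and the sum has variance at most $N$ by independence. Cauchy--Schwarz gives
\eqref{eq:cov}, and \eqref{eq:key} follows from \eqref{eq:cov} and \eqref{eq:bayes}.
\end{proof}

A \emph{family of paths} assigns, measurably, to almost every $z\in B$ a unit-speed
path $X_s(z)\in B$, $0\le s\le T_z$, with $X_0(z)=z$. Its endpoint is denoted by
$\pi(z)$.

\begin{prop}[Path estimate]\label{prop:path}
Suppose that a family of paths and two functions $\omega,J$ on $[0,\infty)$ satisfy
\[
V(z)-V(X_s(z))\ge\omega(s)\quad(s\le T_z),\qquad
\sup_{y\in\RR^n}\int_{\{T_z>s\}}\phi(X_s(z)-y)\,dz\le J(s).
\]
Then
\begin{equation}\label{eq:path}
\EE_\nu(g-g\circ\pi)^2\le CNK^2\,\cE(f),\qquad
K=\int_0^\infty J(s)^{1/2}e^{-N\omega(s)/2}\,ds.
\end{equation}
The choice $J(s)=C(1+\sqrt N s)^n$ is valid for every family. In particular,
\begin{equation}\label{eq:quad}
\EE_\nu(g-g\circ\pi)^2\le C\cE(f)\qquad\text{if }\omega(s)=cs^2.
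\end{equation}
\end{prop}

\begin{proof}
Since $p(z)\le e^{-N\omega(s)}p(X_s(z))$, we have
\[
\sqrt{p(z)}\,|g(z)-g(\pi(z))|\le\int_0^{T_z}e^{-N\omega(s)/2}
\big(\sqrt p\,|\nabla g|\big)(X_s(z))\,ds.
\]
For fixed $s$, \eqref{eq:key} and Fubini's theorem give
\[
\int_{\{T_z>s\}}\big(p|\nabla g|^2\big)(X_s(z))\,dz\le CNJ(s)\,\cE(f).
\]
Minkowski's integral inequality in $L^2(B,dz)$ now yields \eqref{eq:path}.

For any family, $|X_s(z)-y|\ge(|z-y|-s)_+$. Substituting $v=\sqrt N(z-y)$, we find
\[
\int_{\{T_z>s\}}\phi(X_s(z)-y)\,dz\le C\int_{\RR^n}e^{-(|v|-\sqrt Ns)_+^2/(2\beta)}\,dv
\le C(1+\sqrt Ns)^n.
\]
With this $J$ and $\omega(s)=cs^2$, scaling gives $K=CN^{-1/2}$.
\end{proof}

If all paths end at the same point, then $\Var_\nu(g)\le\EE_\nu(g-g\circ\pi)^2$, and
\eqref{eq:split} gives
\begin{equation}\label{eq:onepoint}
\lambda_N^{-1}\le C(1+NK^2).
\end{equation}
Most of the upper bounds come from the first component $M_1$ of the magnetization.

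\begin{lemm}\label{lem:mag}
We have $\cE(M_1)\le4$ and $\Var_\rho(M_1)\ge c$, so that $\lambda_N\le C$. If $h=0$,
then also $\Var_\rho(M_1)\ge cN\,\EE_\nu|z|^2$.
\end{lemm}

\begin{proof}
Clearly $\Gamma(M_1)\le4$. For $z\in B$ the factors of $\mu_z$ have densities bounded
below, so $\Var_{\mu_z}(M_1)\ge c$. Hence
$\Var_\rho(M_1)\ge\EE\Var_{\mu_\zeta}(M_1)\ge c/2$. If $h=0$, symmetry gives
\[
\tfrac12\EE_\nu|z|^2\le\EE|\zeta|^2=\tfrac nN\big(\beta^2\Var_\rho(M_1)+\beta\big)
\le\tfrac CN\Var_\rho(M_1).\qedhere
\]
\end{proof}

\section{The mean-field Ising model}\label{sec:ising}

Let $n=1$, $\beta\ge1$ and, by symmetry, $h\ge0$. Then $\beta V'=\psi-h$ with the odd
function $\psi(t)=t-\beta\tanh t$. For $\beta>1$, the derivative $\psi'$ has simple
zeros at $\pm t_0$, where $t_0=\arccosh\sqrt\beta$. It is negative between them and
positive outside, and $\psi(-t_0)=\hc$. For $\beta=1$ we have $\psi'>0$ away from $0$
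and $\psi(t)\sim t^3/3$ at $0$. This gives the following list, in which $k-1$ is the
largest order of a zero of $V'$.
\[
\begin{array}{llll}
 &\text{parameters}&\text{zeros of }V'&k\\ \hline
\text{(a)}&\beta>1,\ h<\hc&z_1<z_2\le0<z_3,\text{ all simple}&2\\
\text{(b)}&\beta>1,\ h=\hc&z_1=z_2<0\text{ double},\ z_3>0\text{ simple}&3\\
\text{(c)}&\beta\ge1,\ h>\hc&z_3\text{ simple}&2\\
\text{(d)}&\beta=1,\ h=0&z_3=0\text{ triple}&4
\end{array}
\]
Let $G=(z_1,z_2)$ in case (a) and $G=\emptyset$ otherwise. Then $V'\ge0$ on
$G\cup[z_3,\infty)$ and $V'\le0$ elsewhere. Put $\Delta=\int_GV'$. In case (a), the
substitution $t=\beta\varphi+h$ shows that this is the constant of Theorem \ref{th:1}.

\subsection{Lower bound on the spectral gap}

\begin{prop}\label{prop:isinglow}
In all four cases, $\lambda_N\ge cN^{2/k-1}e^{-N\Delta}$.
\end{prop}

\begin{proof}
Move straight to $z_3$, that is, take $X_s(z)=z+s\sgn(z_3-z)$ and $T_z=|z-z_3|$. On
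$\{T_z>s\}$ the map $X_s$ is injective and piecewise a translation, so we may take
$J=1$. Let $I$ be the interval between $z$ and $X_s(z)$. The path climbs on $I\cap G$
and descends on $I\setminus G$. The symmetric difference $I\triangle G$ has measure at
least $\big|s-|G|\big|$, so Lemma \ref{lem:area} gives
\[
V(z)-V(X_s(z))=\int_{I\triangle G}|V'|-\Delta\ge c\big|s-|G|\big|^k-\Delta.
\]
Hence $K\le CN^{-1/k}e^{N\Delta/2}$, and \eqref{eq:onepoint} concludes the proof.
\end{proof}

\subsection{Upper bound on the spectral gap}

\begin{prop}\label{prop:isingup}
In cases \textup{(a)} and \textup{(b)}, $\lambda_N\le CN^{2/k-1}e^{-N\Delta}$.
\end{prop}

\begin{proof}
Put $\ell=N^{-1/k}$. Let $u$ be $1$ on $(-\infty,z_2-\ell]$, $0$ on $[z_2,\infty)$,
and affine in between. Our trial function is $f=\EE[u(\zeta)\mid\sigma]=(u*\phi)(Y)$.
A spin flip moves $Y$ by $2\beta/N$. If $|y-Y|\le2\beta/N$ and $t$ lies in the support
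of $u'$, then
\[
\frac{\phi(t-y)}{\phi(t-Y)}=\exp\Big(\tfrac N{2\beta}(y-Y)(2t-y-Y)\Big)\le C.
\]
By Jensen's inequality, $|(u*\phi)'(y)|^2\le C\,\EE[u'(\zeta)^2\mid\sigma]$ for such
$y$, and so $\cE(f)\le\frac CN\EE u'(\zeta)^2$. The Gaussian Poincar\'e inequality and
$\lambda_N\le C$ now give
\begin{equation}\label{eq:reverse}
\Var(u(\zeta))=\EE\Var(u(\zeta)\mid\sigma)+\Var_\rho(f)
\le\frac C{N\lambda_N}\,\EE u'(\zeta)^2.
\end{equation}
Since $V'$ vanishes to order $k-1$ at $z_1$ and $z_2$, we have $cp(z_i)\le p\le Cp(z_i)$
on $[z_i-2\ell,z_i]$ for $i=1,2$. Also $\PP(\zeta\ge0)\ge\frac12$ because $h\ge0$.
Therefore $\EE u'(\zeta)^2\le C\ell^{-1}p(z_2)$ and
\[
\Var(u(\zeta))\ge\PP(\zeta\ge0)\,\PP(z_1-2\ell\le\zeta\le z_1-\ell)\ge c\,\ell\,p(z_1).
\]
Insert these bounds and $p(z_2)/p(z_1)=e^{-N\Delta}$ into \eqref{eq:reverse}.
\end{proof}

Theorem \ref{th:1} follows from these two propositions and, in case (c), from the
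bound $\lambda_N\le C$ of Lemma \ref{lem:mag}.

\section{Multi-component $\mathcal O(n)$-models}\label{sec:multi}

Let $\beta\ge n\ge2$. We split the potential into a radial and an angular part:
\begin{equation}\label{eq:W}
V(z)=W(|z|)+\frac{|h||z|-\langle h,z\rangle}\beta+\frac{|h|^2}{2\beta},\qquad
W(r)=\frac{r^2}{2\beta}-\frac{|h|r}\beta-\Lambda(r).
\end{equation}
By Lemma \ref{lem:W}, there is $r_*<R_0$ such that $W$ decreases strictly on $[0,r_*]$
and increases strictly afterwards. Unless $(\beta,h)=(n,0)$, we have $r_*>0$ and all
zeros of $W'$ are simple. In that case Lemma \ref{lem:area} shows that
\begin{equation}\label{eq:radialdrop}
W\text{ drops by at least }cs^2\text{ when }r\in[0,R_0]
\text{ moves a distance }s\le|r-r_*|\text{ towards }r_*.
\end{equation}

\subsection{Zero magnetic field}
Here the paths will end on a sphere. The variance along the sphere is handled by
Bobkov's argument for rotation-invariant measures \cite{Bo03}.

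\begin{lemm}\label{lem:ang}
Let $h=0$, $0<R\le R_0$ and $\pi(z)=Rz/|z|$. Then
\[
\Var_\rho(f)\le2\,\EE_\nu(g-g\circ\pi)^2+C\big(1+N\,\EE_\nu|z|^2\big)\cE(f).
\]
If $f$ is radial, the term $N\,\EE_\nu|z|^2$ can be omitted.
\end{lemm}

\begin{proof}
Under $\nu$, the variables $r=|z|$ and $\theta=z/|z|$ are independent and $\theta$ is
uniform. Let $\bar g(\theta)=\EE_\nu[g\mid\theta]$. This is the best $L^2$
approximation of $g$ by a function of $\theta$, so
\[
\Var_\nu(g)\le\EE_\nu(g-g\circ\pi)^2+\Var_{dS}(\bar g).
\]
If $f$ is radial, then $g$ is rotation invariant and $\bar g$ is constant. In general,
Cauchy--Schwarz gives
$|\nabla_\theta\bar g|^2\le\EE_\nu[r^2]\,\EE_\nu[|\nabla g|^2\mid\theta]$. By the
Poincar\'e inequality on the sphere and the integral of \eqref{eq:key} over $B$,
\[
\Var_{dS}(\bar g)\le\EE_\nu[r^2]\,\EE_\nu|\nabla g|^2\le CN\,\EE_\nu[r^2]\,\cE(f).
\]
Now apply \eqref{eq:split}.
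\end{proof}

\begin{prop}\label{prop:zero}
If $h=0$ and $\beta>n\ge2$, then $\lambda_N=\Theta(N^{-1})$ and
$\lambda_N^{\rm rad}=\Theta(1)$.
\end{prop}

\begin{proof}
Move radially to the sphere of radius $r_*$. By \eqref{eq:radialdrop} and
\eqref{eq:quad}, $\EE_\nu(g-g\circ\pi)^2\le C\cE(f)$. Lemma \ref{lem:ang} then gives
$\lambda_N\ge c/N$ and $\lambda_N^{\rm rad}\ge c$.

Since $r_*>0$ is the only minimizer of $W$, the law of $|z|$ under $\nu$ converges to
the point mass at $r_*$. Lemma \ref{lem:mag} thus gives $\lambda_N\le C/N$. For the
radial function $f=|\bar\sigma|^2$ we have $\cE(f)\le4/N$ and
$g(z)=\frac1N+(1-\frac1N)\Lambda'(|z|)^2$. By \eqref{eq:cov},
\[
N\Var_\rho(f)\ge N\,\EE\Var_{\mu_\zeta}(f)\ge\tfrac12\EE_\nu|\nabla g|^2
\longrightarrow2\Lambda'(r_*)^2\Lambda''(r_*)^2 .
\]
The limit is positive because $\Lambda''$ is a non-zero variance and $\Lambda'(0)=0$.
Hence $\lambda_N^{\rm rad}\le C$.
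\end{proof}

\subsection{Non-zero magnetic fields}

\begin{prop}\label{prop:field}
If $h\ne0$ and $\beta\ge n\ge2$, then $\lambda_N=\Theta(1)$.
\end{prop}

\begin{proof}
Let $z\in B$ lie off the line $\RR h$, let $r=|z|$, and let $\alpha\in(0,\pi)$ be the
angle between $z$ and $h$. First follow the shortest arc on the sphere of radius $r$
to $rh/|h|$. Then move radially to $r_*h/|h|$. By \eqref{eq:W} and Lemma
\ref{lem:area}, applied to the sine on $[0,\pi]$, the first $s_1$ units of the arc
lower $V$ by
\[
\frac{|h|r}\beta\int_{\alpha-s_1/r}^{\alpha}\sin t\,dt\ge\frac{cs_1^2}r\ge\frac{cs_1^2}{R_0}.
\]
By \eqref{eq:radialdrop}, the first $s_2$ units of the radial segment lower $V$ by at
least $cs_2^2$. As $s_1^2+s_2^2\ge\frac12(s_1+s_2)^2$, we may take $\omega(s)=cs^2$. All
paths end at one point, so \eqref{eq:quad} and \eqref{eq:split} give $\lambda_N\ge c$.
The upper bound is in Lemma \ref{lem:mag}.
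\end{proof}

Propositions \ref{prop:zero} and \ref{prop:field} prove Theorem \ref{th:2}.

\section{The critical regime}\label{sec:crit}

\begin{proof}[Proof of Theorem \ref{th:3}]
Let $\beta=n\ge1$ and $h=0$, so that $V(z)=W(|z|)$. By Lemma \ref{lem:W},
$cr^4\le W(r)\le Cr^4$ on $[0,R_0]$. Rescaling $r$ by $N^{1/4}$ gives
\begin{equation}\label{eq:moment}
\EE_\nu|z|^2=\frac{\int_0^{R_0}r^{n+1}e^{-NW(r)}\,dr}{\int_0^{R_0}r^{n-1}e^{-NW(r)}\,dr}
=\Theta(N^{-1/2}).
\end{equation}
By Lemma \ref{lem:mag}, the Rayleigh quotient of $M_1$ is at most $CN^{-1/2}$, and the
same holds for the other components by symmetry. It remains to show
$\lambda_N\ge cN^{-1/2}$. For $n=1$ this is case (d) of Proposition
\ref{prop:isinglow}.

For $n\ge2$, move radially to the sphere of radius $R=N^{-1/4}$. Let $I$ be the
interval of radii covered up to time $s$. The drop of $V$ equals $\int_IW'$ for an
inward path. For an outward path $I\subset[0,R]$, and the drop is
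$-\int_IW'\ge\int_IW'-2W(R)$. By Lemma \ref{lem:area} we may therefore take
$\omega(s)=cs^4-C/N$.

On $\{T_z>s\}$ the map $X_s$ is injective, with inverse Jacobian
$(|z|/|X_s(z)|)^{n-1}$. This is at most $1$ for outward paths and at most
$(1+s/R)^{n-1}$ for inward ones. With $J(s)=(1+s/R)^{n-1}$, scaling gives
$K\le CN^{-1/4}$. Lemma \ref{lem:ang}, \eqref{eq:path} and \eqref{eq:moment} now yield
$\Var_\rho(f)\le CN^{1/2}\cE(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:4}]
For $n=1$ we have $\hc=0$, so case (c) of Proposition \ref{prop:isinglow} and Lemma
\ref{lem:mag} apply. For $n\ge2$ use Proposition \ref{prop:field}.
\end{proof}

\appendix

\section{Two calculus lemmas}

\begin{lemm}\label{lem:area}
Let $F$ be smooth on a compact interval. Suppose that $F$ has a zero and that all its
zeros have order at most $k-1$. Then there is $c_F>0$ such that
$\int_A|F|\ge c_F|A|^k$ for every measurable subset $A$ of the interval.
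\end{lemm}

\begin{proof}
The zero set $Z$ is finite, say with $m$ elements. By Taylor's theorem and compactness,
$|F|\ge a\dist(\cdot,Z)^{k-1}$ for some $a>0$. At least half of $A$, in measure, lies
at distance at least $|A|/(4m)$ from $Z$.
\end{proof}

\begin{lemm}\label{lem:W}
Let $\beta\ge n\ge1$ and define $W$ by \eqref{eq:W}. There is $r_*\in[0,|h|+\beta]$
such that $W'<0$ on $(0,r_*)$ and $W'>0$ on $(r_*,\infty)$. If $(\beta,h)\ne(n,0)$,
then $r_*>0$ and all zeros of $W'$ in $[0,\infty)$ are simple. If $(\beta,h)=(n,0)$,
then $r_*=0$ is a zero of order three.
\end{lemm}

\begin{proof}
Write $e^{\Lambda(r)}=\sum_{j\ge0}a_jr^{2j}$. The moments
$\int\theta_1^{2j}\,dS=\prod_{i=0}^{j-1}\frac{2i+1}{n+2i}$ give
$(2j+2)a_{j+1}=b_ja_j$ with $b_j=1/(n+2j)$. Hence $\Lambda'(r)=rQ(r^2)$, where
\[
Q(t)=\frac{\sum_jb_ja_jt^j}{\sum_ja_jt^j},\qquad
Q'(t)=\frac{\sum_{i<j}(j-i)(b_j-b_i)a_ia_jt^{i+j-1}}{\big(\sum_ja_jt^j\big)^2}<0
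\quad(t\ge0).
\]
(This is the classical argument for quotients of power series \cite{BK55}.) Also
$Q(0)=1/n$ and $Q(r^2)\le1/r$. Now
\[
W'(r)=r\Big(\frac1\beta-Q(r^2)-\frac{|h|}{\beta r}\Big).
\]
The bracket has a positive derivative on $(0,\infty)$ and is positive for
$r>|h|+\beta$. As $r\downarrow0$, it tends to $-\infty$ if $h\ne0$ and to
$1/\beta-1/n$ if $h=0$. Unless $(\beta,h)=(n,0)$, it thus has exactly one positive
zero $r_*$, which is simple, and either $W'(0)<0$ or $W''(0)<0$. If $(\beta,h)=(n,0)$,
the bracket is positive on $(0,\infty)$ and $W'(r)\sim-Q'(0)r^3$ at $0$.
\end{proof}

\begin{thebibliography}{HKS89}

\bibitem[BB19]{BB19} R.~Bauerschmidt and T.~Bodineau,
\emph{A very simple proof of the LSI for high temperature spin systems},
J. Funct. Anal. \textbf{276} (2019), 2582--2588.

\bibitem[BBD25]{BBD25} R.~Bauerschmidt, T.~Bodineau and B.~Dagallier,
\emph{A criterion on the free energy for log-Sobolev inequalities in mean-field
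particle systems}, arXiv:2503.24372.

\bibitem[BG16]{BG16} A.~Bianchi and A.~Gaudilli\`ere,
\emph{Metastable states, quasi-stationary distributions and soft measures},
Stochastic Process. Appl. \textbf{126} (2016); arXiv:1103.1143.

\bibitem[BGL14]{BGL14} D.~Bakry, I.~Gentil and M.~Ledoux,
\emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem[BK55]{BK55} M.~Biernacki and J.~Krzy\.z,
\emph{On the monotonity of certain functionals in the theory of analytic functions},
Ann. Univ. Mariae Curie-Sk{\l}odowska Sect. A \textbf{9} (1955), 135--147.

\bibitem[BM20]{BM20} S.~Becker and A.~Menegaki,
\emph{Spectral gap in mean-field $\mathcal O(n)$-model},
Comm. Math. Phys. \textbf{380} (2020); arXiv:1909.12241.

\bibitem[Bo03]{Bo03} S.~G. Bobkov,
\emph{Spectral gap and concentration for some spherically symmetric probability
measures}, in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1807,
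Springer, 2003, 37--43.

\bibitem[CS24]{CS24} S.~Chewi and A.~J. Stromme,
\emph{The ballistic limit of the log-Sobolev constant equals the
Polyak--{\L}ojasiewicz constant}, preprint, 2024.

\bibitem[DLP09]{DLP09} J.~Ding, E.~Lubetzky and Y.~Peres,
\emph{The mixing time evolution of Glauber dynamics for the mean-field Ising model},
Comm. Math. Phys. \textbf{289} (2009), 725--764.

\bibitem[DS91]{DS91} P.~Diaconis and D.~Stroock,
\emph{Geometric bounds for eigenvalues of Markov chains},
Ann. Appl. Probab. \textbf{1} (1991), 36--61.

\bibitem[EN78]{EN78} R.~S. Ellis and C.~M. Newman,
\emph{Limit theorems for sums of dependent random variables occurring in statistical
mechanics}, Z. Wahrsch. Verw. Gebiete \textbf{44} (1978), 117--139.

\bibitem[HKS89]{HKS89} R.~Holley, S.~Kusuoka and D.~Stroock,
\emph{Asymptotics of the spectral gap with applications to the theory of simulated
annealing}, J. Funct. Anal. \textbf{83} (1989), 333--347.

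\bibitem[LLP10]{LLP10} D.~A. Levin, M.~J. Luczak and Y.~Peres,
\emph{Glauber dynamics for the mean-field Ising model: cut-off, critical power law,
and metastability}, Probab. Theory Related Fields \textbf{146} (2010), 223--265.

\bibitem[Mo25]{Mo25} P.~Monmarch\'e,
\emph{Free energy Wasserstein gradient flow and their particle counterparts: toy
model, (degenerate) PL inequalities and exit times}, arXiv:2510.16506.

\bibitem[Mo26]{Mo26} P.~Monmarch\'e,
\emph{Equivalence between $N$-particle log-Sobolev inequalities and non-linear
{\L}ojasiewicz inequalities for a class of mean field systems}, arXiv:2609.06574.

\bibitem[MS14]{MS14} G.~Menz and A.~Schlichting,
\emph{Poincar\'e and logarithmic Sobolev inequalities by decomposition of the energy
landscape}, Ann. Probab. \textbf{42} (2014), 1809--1884.

\end{thebibliography}

\end{document}
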